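\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ranking}{\textsc{Ranking}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ocs}{\Gamma_{\mathsf{OCS}}}
\newcommand{\rk}{\Gamma_{\mathsf{Rank}}}

\title{OCS vs.\ Ranking on Degree-bounded Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feng, Li, Wu and Zhou (2025) proved that, for online bipartite matching on $(d,d)$-bounded graphs, Online Correlated Selection (OCS) is $0.835$-competitive and strictly better than \Ranking for every $d\ge 2$.
For $d\to\infty$ they bounded the ratio of OCS below by $0.897$ and that of \Ranking above by $1-1/(2e)\approx 0.816$.
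We give a short, self-contained proof of this theorem that needs no computer.
The bound for \Ranking follows by deleting the server of smallest rank and applying Bernoulli's inequality.
The optimal weights for OCS come from one application of the AM--GM inequality.
Keeping a term that the earlier analysis discards lets us replace its numerical part by a geometric series, and raises $0.897$ to $0.914$ for the same algorithm.
\end{abstract}

\section{Introduction}

In online bipartite matching, requests arrive one at a time, and each must be assigned at once to a free neighboring server or be dropped.
Karp, Vazirani and Vazirani~\cite{KVV90} showed that the best competitive ratio on general graphs is $1-1/e$, and that \Ranking attains it.
Better ratios are possible when the degrees are restricted.

\paragraph{Degree-bounded Graphs.}
Naor and Wajc~\cite{NW18} introduced $(k,d)$-bounded graphs, whose servers have degree at least $k$ and whose requests have degree at most $d$.
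They showed that the optimal deterministic ratio is $1-(1-1/d)^k$.
For $d$-regular graphs, Cohen and Wajc~\cite{CW18} gave a randomized algorithm with ratio $1-O(\sqrt{(\log d)/d})$, a guarantee aimed at large $d$.

\paragraph{Ranking and Online Correlated Selection.}
\Ranking serves each request according to one random order of the servers.
OCS, which originates in the work of Fahrbach et al.~\cite{FHTZ22}, favors servers that have been passed over before.
Feng, Li, Wu and Zhou~\cite{FLWZ25} tuned the multi-way semi-OCS of Gao et al.~\cite{GHH21} to $(d,d)$-bounded graphs and proved that it beats \Ranking for every $d\ge2$.

\subsection{Our Contribution}

Let $\ocs(d)$ be the competitive ratio on $(d,d)$-bounded graphs of the OCS-based algorithm of~\cite{FLWZ25}, which is described in Section~\ref{sec:ocs}.
Let $\rk(d)$ be the ratio of \Ranking on $d$-regular graphs.
Since $d$-regular graphs are $(d,d)$-bounded, the following comparison holds on either class.

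\begin{theorem}\label{thm:main}
For every $d\ge 2$ we have $\ocs(d)\ge 0.835$ and $\ocs(d)>\rk(d)$. Moreover,
\[
\liminf_{d\to\infty}\ocs(d)\ge 0.914
\qquad\text{and}\qquad
\limsup_{d\to\infty}\rk(d)\le 1-\frac1{2e}.
\]
The lower bounds for OCS also hold when the servers have weights.
\end{theorem}

This is the main theorem of~\cite{FLWZ25}, with $0.914$ in place of their $0.8976$.
We also recover their closed-form bound for \Ranking, their bound $119/144$ at $d=2$, and the optimality and guarantee of their weights.
No earlier result on online matching is assumed.
The proof is simpler in three places.

\begin{itemize}
\item \emph{The bound for \Ranking.}
The analysis in~\cite{FLWZ25} uses a Markov chain driven by order statistics, a product representation of those statistics, and two concavity arguments.
For small $d$ it turns to a second instance and a computer enumeration.
We use only the second instance, and one induction (Lemma~\ref{lem:peel}) bounds its loss for all $d$.
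The cases $d\le4$ take a few more lines.

\item \emph{The optimal weights.}
Their feasibility is proved in~\cite{FLWZ25} by an induction that rests on an inductive technical lemma.
We observe that it is an instance of AM--GM (Theorem~\ref{thm:optimal}).

\item \emph{The constants for OCS.}
The constant $0.8976$ comes from $10{,}000$ steps of a recursion, each with a numerical minimization and an error bound.
We show that the same induction that bounds sets of servers gives a better bound for a single server (Theorem~\ref{thm:guarantee}).
With this slack, a geometric series handles all $d\ge8$, and a five-row table handles $3\le d\le 7$.
\end{itemize}

The enumeration in~\cite{FLWZ25} gives upper bounds for \Ranking at $3\le d\le6$ that are numerically sharper than ours.
Theorem~\ref{thm:main} does not need them, and we do not rederive them.

\subsection{Other Related Works}

The hard instance, the weights and the notion of a candidate function are taken from~\cite{FLWZ25}; for $d=2$ the instance builds on one in~\cite{CW18}.
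The sampling rule, the inductive product bound~\eqref{eq:product} with its use of Jensen's inequality, and the ratio $7/8$ for $d=2$ are due to Gao et al.~\cite{GHH21}.
Processing the servers in order of rank is the duality principle of~\cite{KVV90}.
Montanari et al.~\cite{MMMP26} recently used another exploration of the offline side to analyze \Ranking on the triangular instance.

Xu~\cite{Xu26} proved that $\rk(2)=119/144$ and that $\rk(d)\to1-1/e$.
The latter is stronger than the last inequality of Theorem~\ref{thm:main}.
It uses a different construction and comes without a rate of convergence, so it does not give the comparison with OCS at each $d$.

\section{Preliminaries}

An instance is a finite bipartite graph between \emph{servers} and \emph{requests}, together with an arrival order of the requests.
Both are fixed before the algorithm makes any random choice.
A request $r$ reveals its neighborhood $N(r)$ on arrival, and may then be matched irrevocably to an unmatched server in $N(r)$.
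The \emph{competitive ratio} on a class of instances is the infimum of the expected size of the algorithm's matching divided by the size of a maximum matching.
In the vertex-weighted problem, size is replaced by the total weight of the matched servers.

\begin{definition}
A graph is \emph{$(k,d)$-bounded} if every server has at least $k$ neighbors and every request has at most $d$.
\end{definition}

Throughout, $d\ge2$ is known to the algorithm. We use two standard facts.
A regular bipartite graph has a perfect matching.
An algorithm that matches each server with probability at least $\alpha$ is $\alpha$-competitive, with or without weights.

\section{Upper Bound for Ranking}\label{sec:ranking}

\Ranking gives each server an independent uniform rank in $[0,1]$.
Each request takes its unmatched neighbor of smallest rank, if it has an unmatched neighbor.

\subsection{A Bound for General \texorpdfstring{$d$}{d}}

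\paragraph{Hard Instance.}
A \emph{gadget} has \emph{core} servers $s_1,\dots,s_d$, \emph{private} servers $p_1,\dots,p_d$, and requests $r_0,r_1,\dots,r_d$, which arrive in this order.
Request $r_0$ is adjacent to all core servers.
For $j\ge1$, request $r_j$ is adjacent to $p_j$ and to all core servers except $s_j$.
The instance starts with $d$ disjoint gadgets.
After them come, for each $j$, $d-1$ \emph{final} requests adjacent to the $d$ copies of $p_j$.

The graph is $d$-regular and has $2d^2$ servers.
Let $u$ be the expected number of core servers of one gadget that \Ranking leaves unmatched.
Then $\rk(d)\le 1-u/(2d)$.

\begin{theorem}\label{thm:ranking}
For every $d\ge2$,
\[
\rk(d)\le\beta(d):=1-\frac{d-1}{2d}\Big(\frac d{d+1}\Big)^d .
\]
The sequence $\beta(d)$ decreases to $1-1/(2e)$.
\end{theorem}

We bound $u$ within a family of instances that is closed under deleting the server of smallest rank.
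Let $h\in\{0,1\}$, $a\ge h$ and $b\ge0$.
An \emph{$(a,b,h)$-instance} has $a$ core servers.
First come $h$ requests adjacent to the whole core.
Then come $b$ requests, each adjacent to a private server of its own and to an arbitrary subset of the core.

\begin{lemma}\label{lem:peel}
On an $(a,b,h)$-instance, the expected number of core servers that \Ranking leaves unmatched is at least
\[
\Phi:=(a-h)\Big(\frac a{a+1}\Big)^b .
\]
\end{lemma}

\begin{proof}
We use induction on $a+b$. The claim is clear if $a=h$ or $b=0$, so assume $a>h$ and $b\ge1$.
Condition on which server $s$ has the smallest rank.
If $s$ has a neighbor, it is matched to its earliest neighbor $r$.
No earlier request sees $s$ and no later one can use it, so all other requests behave as in the instance with $s$ and $r$ deleted.
The other servers are still in uniformly random order.

If $s$ is private, an $(a,b-1,h)$-instance remains, and induction gives the bound $\Phi\cdot(1+1/a)$.
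If $s$ is a core server, there are three cases.
\begin{itemize}
\item If $h=1$, an $(a-1,b,0)$-instance remains, which gives $(a-1)(1-1/a)^b$.
\item If $h=0$ and $s$ has a neighbor $r$, we also delete the private server of $r$, which is now isolated.
An $(a-1,b-1,0)$-instance remains, which gives $(a-1)(1-1/a)^{b-1}=a(1-1/a)^b$.
\item If $h=0$ and $s$ has no neighbor, then $s$ stays unmatched, and we get $1+(a-1)(1-1/a)^b\ge a(1-1/a)^b$.
\end{itemize}
In each case the bound is at least $(a-h)(1-1/a)^b=\Phi\cdot(1-1/a^2)^b$.
By Bernoulli's inequality this is at least $\Phi\cdot(1-b/a^2)$.
Averaging over $s$, the expectation is at least
\[
\Phi\cdot\left[\frac b{a+b}\Big(1+\frac1a\Big)+\frac a{a+b}\Big(1-\frac b{a^2}\Big)\right]=\Phi. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
A gadget is a $(d,d,1)$-instance, so $u\ge(d-1)(d/(d+1))^d$ and $\rk(d)\le\beta(d)$.
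Also $2(1-\beta(d))=(1-\frac1{d^2})(1-\frac1{d+1})^{d+1}$, and the two factors increase to $1$ and $1/e$.
\end{proof}

Theorem~\ref{thm:ranking} implies the bound $\gamma(d)=1-\frac{d-1}{2d-1}(1-\frac1d)^d$ of~\cite{FLWZ25}, because
\[
\frac{1-\beta(d)}{1-\gamma(d)}=\Big(1-\frac1{2d}\Big)\Big(1+\frac1{d^2-1}\Big)^d\ge\Big(1-\frac1{2d}\Big)\Big(1+\frac1d\Big)\ge1 .
\]

\subsection{Sharper Bounds for Small \texorpdfstring{$d$}{d}}

For $d\le4$ we also count the private servers that stay unmatched.

\begin{lemma}\label{lem:small}
We have $\rk(2)\le119/144$, $\rk(3)\le0.826$ and $\rk(4)\le0.842$.
\end{lemma}

\begin{proof}
Let $q_j$ be the probability that $p_j$ is unmatched just before the final requests.
All $d+1$ requests of a gadget are matched, since each sees a new server.
Hence $\sum_jq_j=d-1-u$.
With probability $q_j^d$ all $d$ copies of $p_j$ are free when their $d-1$ final requests begin, and then one copy is never matched.
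By convexity,
\begin{equation}\label{eq:small}
\rk(d)\le1-\frac{du+\sum_jq_j^d}{2d^2}\le1-\frac1{2d}\left[u+\Big(\frac{d-1-u}d\Big)^d\right].
\end{equation}
The bracket is increasing in $u\in[0,d-1]$, so it suffices to bound $u$ from below.

For $d=2$, a core server stays unmatched exactly when its rank is the largest among three given servers.
Thus $u=2/3$, and~\eqref{eq:small} gives $119/144$.
For $d=4$, Lemma~\ref{lem:peel} gives $u\ge3(4/5)^4=1.2288$, and~\eqref{eq:small} gives less than $0.842$.

For $d=3$, let $x<y$ be the ranks of the two core servers left by $r_0$; their joint density is $6x$.
We name these servers by their ranks.
Among $r_1,r_2,r_3$, one request sees only $x$, one sees only $y$, and one sees both.
The order of these three roles is uniform and independent of $(x,y)$.
Server $x$ survives with probability $x^2$.
Server $y$ survives its exclusive request with probability $y$.
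Independently, the shared request threatens $y$ only if $x$ is already gone, which has probability $(1-x)/2$, and it then prefers $y$ to its private server with probability $1-y$.
Therefore
\[
u=\E\Big[x^2+y-\tfrac12\,y(1-x)(1-y)\Big]=\frac3{10}+\frac34-\frac1{24}=\frac{121}{120},
\]
and~\eqref{eq:small} gives less than $0.826$.
\end{proof}

\section{The OCS-based Algorithm}\label{sec:ocs}

The algorithm fixes non-decreasing weights $1=f(0)\le f(1)\le\cdots$.
As in~\cite{FLWZ25}, it ignores all edges of a server after the first $d$.
At any time, let $l_s$ be the number of edges of server $s$ processed so far.
\begin{quote}
\emph{When a request arrives, match it to one of its unmatched neighbors $s$, if there is one, chosen with probability proportional to $w_s=f(l_s)$.}
\end{quote}
Here $l_s$ does not count the current request.
The numbers $l_s$ and $w_s$ depend on the instance only, not on the random choices.
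For $d\ge3$ the algorithm uses the function $f^*$ of Section~\ref{sec:optimal}.
For $d=2$ it uses any $f(1)\ge3$.

For a set $A$ of servers, let $P(A)$ be the probability that all of $A$ is currently unmatched.
When we discuss one request, plain symbols refer to the time just before it and primed symbols to the time just after it.

\subsection{The Guarantee for a Single Server}

\begin{definition}[\cite{FLWZ25}]
A non-decreasing function $f$ on the non-negative integers with $f(0)=1$ is a \emph{candidate function} if, for all $1\le m<d$ and all $l_1,\dots,l_m\ge0$,
\begin{equation}\label{eq:candidate}
\prod_{i=1}^m\frac{f(l_i+1)}{f(l_i)}\le1+\frac1{d-m}\sum_{i=1}^mf(l_i).
\end{equation}
\end{definition}

The next theorem improves on the bound $1/f(d)$ of~\cite{FLWZ25}.

\begin{theorem}\label{thm:guarantee}
With a candidate function $f$, each server ends unmatched with probability at most $1/Q(f)$, where
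\[
Q(f):=1+\frac1{d-1}\sum_{l=0}^{d-1}f(l)^2\ \ge\ f(d).
\]
\end{theorem}

\begin{proof}
Let $F(A)=\prod_{s\in A}w_s$. We first show, by induction on the requests, that
\begin{equation}\label{eq:product}
P(A)\le1/F(A)\qquad\text{for every set }A.
\end{equation}
Initially both sides equal $1$.
Consider a request $r$, and let $m=|A\cap N(r)|$.
There is nothing to prove if $m=0$ or $P'(A)=0$.
Otherwise $r$ has a neighbor outside $A$, so $1\le m<d$.

Let $X=\sum_{s\in A\cap N(r)}w_s$, and let $Y$ be the total weight of the unmatched servers in $N(r)\setminus A$.
Given that $A$ is unmatched before $r$, the mean of $Y$ is
\[
\bar Y=\sum_{t\in N(r)\setminus A}w_t\,\frac{P(A\cup\{t\})}{P(A)}\le\frac{d-m}{F(A)P(A)},
\]
by~\eqref{eq:product} for the sets $A\cup\{t\}$.
The request avoids $A$ with probability $Y/(X+Y)$, which is concave in $Y$.
Jensen's inequality gives $P'(A)\le P(A)\,\bar Y/(X+\bar Y)$, and hence
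\begin{equation}\label{eq:step}
\frac1{P'(A)}\ \ge\ \frac1{P(A)}+\frac{X}{P(A)\bar Y}\ \ge\ \frac1{P(A)}+\frac{F(A)\,X}{d-m}.
\end{equation}
By~\eqref{eq:product} and~\eqref{eq:candidate}, the right side is at least $F(A)\big(1+\frac X{d-m}\big)\ge F'(A)$.
This completes the induction.

Now take $A=\{s\}$ in~\eqref{eq:step}, and keep the term $1/P(A)$ instead of replacing it by $F(A)$.
Unless $P(\{s\})$ drops to zero, the request that raises $l_s$ from $l$ to $l+1$ increases $1/P(\{s\})$ by at least $f(l)^2/(d-1)$.
Summing over $l=0,\dots,d-1$ gives the bound $1/Q(f)$.
Finally, \eqref{eq:candidate} with $m=1$ says $f(l+1)-f(l)\le f(l)^2/(d-1)$, so $f(d)\le Q(f)$.
\end{proof}

For $d=2$ we argue directly, following~\cite{GHH21}.

\begin{lemma}\label{lem:two}
If $d=2$ and $f(1)\ge3$, each server ends unmatched with probability at most $1/8$.
\end{lemma}

\begin{proof}
A set $A$ can survive a request $r$ that meets it only if $N(r)=\{s,t\}$ with $s\in A$ and $t\notin A$.
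In that case
\begin{equation}\label{eq:two}
P'(A)=P(A\cup\{t\})\,\frac{w_t}{w_s+w_t}.
\end{equation}
By induction on the requests, $P(A)\le\prod_{v\in A}2^{-l_v}$ whenever $l_v\le1$ for all $v\in A$.
Indeed, if this condition holds after $r$, then $l_s=0$ before $r$.
The required new factor $1/2$ in~\eqref{eq:two} comes from the fraction if $l_t=0$, and from $P(A\cup\{t\})$ if $l_t=1$.

Now apply~\eqref{eq:two} to $A=\{s\}$ at the second request of $s$.
The result is at most $\frac12\cdot\frac1{1+f(1)}\le\frac18$ if $l_t=0$, and at most $\frac14\cdot\frac12=\frac18$ if $l_t=1$.
\end{proof}

\subsection{The Optimal Candidate Function}\label{sec:optimal}

Following~\cite{FLWZ25}, define
\[
\rho(x)=\min_{1\le m<d}\Big(1+\frac{mx}{d-m}\Big)^{1/m},\qquad f^*(0)=1,\qquad f^*(l+1)=f^*(l)\,\rho(f^*(l)).
\]
The values $f^*(0),\dots,f^*(d)$ can be computed with $O(d^2)$ operations.

\begin{theorem}\label{thm:optimal}
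The function $f^*$ is a candidate function, and $f\le f^*$ for every candidate function $f$.
\end{theorem}

\begin{proof}
Since $\rho>1$, the function $f^*$ is increasing. By the definition of $\rho$ and the AM--GM inequality,
\[
\prod_{i=1}^m\frac{f^*(l_i+1)}{f^*(l_i)}
\le\prod_{i=1}^m\Big(1+\frac{mf^*(l_i)}{d-m}\Big)^{1/m}
\le\frac1m\sum_{i=1}^m\Big(1+\frac{mf^*(l_i)}{d-m}\Big)
=1+\frac1{d-m}\sum_{i=1}^mf^*(l_i).
\]
Conversely, taking all $l_i$ equal in~\eqref{eq:candidate} shows that a candidate function satisfies $f(l+1)\le f(l)\rho(f(l))$.
As $x\rho(x)$ is increasing, $f\le f^*$ follows by induction.
\end{proof}

\subsection{Bounding the Competitive Ratio}

It remains to bound $Q(f^*)$ from below. Write $n=d-1$, and let
\[
\psi(x)=\begin{cases}x^2,&1\le x\le2,\\ 4(x-1),&x\ge2.\end{cases}
\]

\begin{lemma}\label{lem:growth}
For all $l\ge0$ we have $f^*(l+1)\ge f^*(l)+\psi(f^*(l))/n$.
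\end{lemma}

\begin{proof}
Fix $x\ge1$ and put $T_j=1+jx/(d-j)$, so that $T_0=1$.
For $0\le j\le d-2$ and $t=j/d$,
\[
\frac{T_{j+1}}{T_j}-1=\frac{dx}{(n-j)(d+j(x-1))}\ge\frac{x}{n\,(1-t)(1+t(x-1))}\ge\frac{\psi(x)}{nx}.
\]
The first inequality uses $n-j\le n(1-t)$.
For $x\le2$, the second holds because $(1-t)(1+t)\le1$.
For $x\ge2$, it holds because $(1-t)(x-1)$ and $1+t(x-1)$ have sum $x$, and so have product at most $x^2/4$.
Multiplying over $j<m$ gives $T_m^{1/m}\ge1+\psi(x)/(nx)$ for $1\le m<d$.
Hence $x\rho(x)\ge x+\psi(x)/n$.
\end{proof}

\begin{lemma}\label{lem:geometric}
Let $c=e^{-2}$ and $\lambda=1+4/n$. Then $f^*(l)\ge1-c+c\lambda^l$ for all $l\ge0$.
\end{lemma}

\begin{proof}
Let $V(x)=e^{4-4/x}$ for $1\le x\le2$, and $V(x)=e^2(x-1)$ for $x\ge2$.
Then $V(1)=1$ and $V'\psi=4V$.
The derivative $V'$ increases from $4$ to $e^2$ on $[1,2]$ and is constant afterwards, so $V$ is increasing and convex.
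With $x=f^*(l)$, Lemma~\ref{lem:growth} gives
\[
V(f^*(l+1))\ge V(x)+V'(x)\,\psi(x)/n=\lambda V(x).
\]
Therefore $\lambda^l\le V(f^*(l))\le1+e^2(f^*(l)-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:guarantee} and~\ref{thm:optimal}, $\ocs(d)\ge1-1/Q(f^*)$ for $d\ge3$.
By Lemma~\ref{lem:two}, $\ocs(2)\ge7/8$.
These bounds hold server by server, so they cover the vertex-weighted problem.

\emph{OCS for $3\le d\le7$.}
Start from $1$ and repeatedly apply the increasing map $x\mapsto x+\psi(x)/n$, rounding down to three decimals.
By Lemma~\ref{lem:growth}, this gives the following lower bounds.
\begin{center}
\begin{tabular}{c|l|c|c}
$d$ & $f^*(0),\dots,f^*(d-1)$ & $Q(f^*)$ & $\ocs(d)$\\ \hline
$3$ & $1,\ 1.5,\ 2.625$ & $6.07$ & $0.835$\\
$4$ & $1,\ 1.333,\ 1.925,\ 3.160$ & $6.48$ & $0.845$\\
$5$ & $1,\ 1.25,\ 1.640,\ 2.312,\ 3.624$ & $6.93$ & $0.855$\\
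$6$ & $1,\ 1.2,\ 1.488,\ 1.930,\ 2.674,\ 4.013$ & $7.32$ & $0.863$\\
$7$ & $1,\ 1.166,\ 1.392,\ 1.714,\ 2.203,\ 3.005,\ 4.341$ & $7.66$ & $0.869$
\end{tabular}
\end{center}

\emph{OCS for $d\ge8$.}
Put $\Lambda=(1+4/n)^{n+1}$.
Squaring the bound of Lemma~\ref{lem:geometric} and summing the geometric series over $l=0,\dots,n$, we get
\begin{equation}\label{eq:series}
Q(f^*)\ \ge\ \big[1+(1-c)^2\big]+\frac{c(1-c)}2\,(\Lambda-1)+\frac{c^2(\Lambda^2-1)}{8+16/n}.
\end{equation}
The right side increases with $n\ge2$.
Indeed, since $\ln(1+z)\ge2z/(2+z)$ for $z\ge0$, the derivative of $\ln\Lambda$ with respect to $n$ is
\[
\ln\Big(1+\frac4n\Big)-\frac{4(n+1)}{n(n+4)}\ \ge\ \frac4{n+2}-\frac{4(n+1)}{n(n+4)}\ =\ \frac{4(n-2)}{n(n+2)(n+4)}\ \ge\ 0 .
\]
At $n=7$ we have $\Lambda=(11/7)^8>37$, and the three terms of~\eqref{eq:series} exceed $1.74$, $2.10$ and $2.43$.
So $\ocs(d)\ge1-1/6.27>0.84$ for all $d\ge8$.
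As $n\to\infty$ we have $\Lambda\to e^4$, and the limits of the three terms exceed $1.74$, $3.13$ and $6.82$.
So $\liminf_d\ocs(d)\ge1-1/11.69>0.914$.

\emph{Comparison with \Ranking.}
Theorem~\ref{thm:ranking} gives the bound on $\limsup_d\rk(d)$.
It also gives $\rk(5)\le\beta(5)<0.840$, and $\rk(d)\le\beta(6)<0.8348$ for $d\ge6$.
Together with Lemma~\ref{lem:small}, this separates the two algorithms for every $d$:
\[
\begin{array}{c|ccccc}
d&2&3&4&5&\ge6\\ \hline
\ocs(d)\ge&0.875&0.835&0.845&0.855&0.840\\
\rk(d)\le&0.827&0.826&0.842&0.840&0.835
\end{array}
\]
This proves the theorem.
\end{proof}

\section{Conclusion}

The comparison of OCS with \Ranking rests on two short inductions, Lemma~\ref{lem:peel} and inequality~\eqref{eq:step}.
Both apply to $(k,d)$-bounded graphs with $k\ge d$.
If the algorithm keeps the first $k$ edges of each server, the proof of Theorem~\ref{thm:guarantee} holds with the sum running up to $k-1$, and gives a ratio of at least $1-1/f^*(k)$.
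For \Ranking, take the $(d-1,k,0)$-instance in which every request sees the whole core, and then add $k-1$ requests of degree one to each private server.
All $k+d-1$ servers can be matched, so Lemma~\ref{lem:peel} bounds the ratio by $1-\frac{d-1}{k+d-1}(1-\frac1d)^k$.
These are the two general $(k,d)$ bounds of~\cite{FLWZ25}.

We do not know whether some choice of weights makes the ratio of the OCS-based algorithm tend to $1$ as $d$ grows.

\end{document}
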